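\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}^{\dagger}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}

\title{The Algebra of Twisted Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

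\begin{abstract}
Manon degenerated the Cox ring of the moduli of quasi-parabolic $G$-bundles on a curve to a ring assembled from three-pointed lines. We extend his theorem to all parahoric Bruhat--Tits group schemes with simple, simply connected generic fiber, split or not. We show that all of these Cox rings are finitely generated and have rational singularities. For a class of special unitary group schemes of arbitrary rank we continue the degeneration to an affine semigroup algebra. In particular, the generalized Prym varieties of a double cover have normal toric degenerations in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve, and let $G$ be a simple, simply connected complex group. Let $\G$ be a parahoric Bruhat--Tits group scheme on $C$ whose generic fiber is a form of $G$, and let $\M_C(\G)$ be the stack of $\G$-torsors. The generic fiber is quasi-split. It is therefore determined by a Galois cover $\tilde C\to C$, whose group $\Xi$ acts on $G$ by diagram automorphisms. We mark points $\vec p=(p_1,\dots,p_n)$ so that $(C,\vec p)$ is stable and $\G$ is the corresponding twist of $G$ away from $\vec p$. We write $X=(\tilde C\to C,\vec p)$. Quasi-parabolic $G$-bundles occur when $\Xi$ is trivial.

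By Heinloth \cite{He}, $\Pic(\M_C(\G))$ is a lattice, and a line bundle is determined by a level $L$ and a weight $\lambda_i$ at each $p_i$. Its sections form a space $\V_X(\vec\lambda,L)$ of twisted conformal blocks \cite{HK,DH2}. Thus $\Cox(\M_C(\G))$ is the part of
\[
\V_X=\bigoplus_{\vec\lambda,L}\V_X(\vec\lambda,L)
\]
with degrees in $\Pic(\M_C(\G))$.

We write $A\Rightarrow B$ if one passes from $A$ to $B$ by finitely many flat families of multigraded algebras over smooth irreducible curves. In our results the first family moves $X$, and the others come from filtrations. A pants decomposition of $C\setminus\vec p$ has a trivalent dual graph $\Gamma$. Each non-leaf vertex $v\in V(\Gamma)$ inherits a cover $X_v$ of the three-pointed line.

\begin{theorem}\label{main}
For every $X$ and every pants decomposition of $C\setminus\vec p$ there is a flat degeneration
\[
\V_X\ \Rightarrow\ \Big[\bigotimes_{v\in V(\Gamma)}\V_{X_v}\Big]^{T_\Gamma}.
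\]
Here invariance under the torus $T_\Gamma$ imposes equal levels and dual weights at the two ends of each non-leaf edge. The degeneration preserves the grading by $(\vec\lambda,L)$, so it restricts to $\Cox(\M_C(\G))$ for every $\G$.
\end{theorem}

For trivial $\Xi$ this is the main theorem of Manon \cite{M}. The next theorem shows that all of these algebras define projective varieties.

\begin{theorem}\label{fg}
For every $\G$, the ring $\Cox(\M_C(\G))$ is finitely generated and has rational singularities. The algebra $\V_X$ is finitely generated for every stable marked cover $X$, smooth or nodal.
\end{theorem}

Manon's degeneration is toric for $G=SL_2$. We call a degeneration \emph{toric} if it ends at an affine semigroup algebra whose monomials are homogeneous. Unlike \cite{M}, we do not include normality in the definition.

Let $G=SL_N$ with $N\ge3$, and let $\tilde C\to C$ be a connected double cover, so that $\G$ is a special unitary group scheme. Call a branch point \emph{orthogonal} if the parahoric there is the maximal one with reductive quotient $SO_N$. For even $N$, call it \emph{symplectic} if the parahoric is maximal with reductive quotient $Sp_N$.

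\begin{theorem}\label{toric}
Suppose that the branch points, if any, can be divided into pairs, each of which contains an orthogonal point or consists of two symplectic points. The parahorics at the unramified points are arbitrary. Then there is a toric degeneration
\[
\Cox(\M_C(\G))\Rightarrow\C[S].
\]
The semigroup $S$ is normal if each pair consists of two orthogonal or two symplectic points.
\end{theorem}

The hypothesis holds if every branch point is orthogonal or symplectic. It also holds if at least half of the branch points are orthogonal and the others are arbitrary. Subsection \ref{sharp} shows that normality cannot be required in general.

When the branch points are all orthogonal or all symplectic, one obtains the moduli of anti-invariant vector bundles on $\tilde C$ with trivial determinant. These are the generalized Prym varieties, see \cite{Z}.

\begin{corollary}
In this case each nonempty moduli space $\Proj\bigoplus_kH^0(\M_C(\G),\mathcal L^k)$ degenerates to a normal toric variety. The twisted Verlinde numbers $\dim H^0(\M_C(\G),\mathcal L)$ count the lattice points in the slices of one rational polyhedral cone.
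\end{corollary}

Theorems \ref{main} and \ref{fg} hold without restriction. We do not know whether the pairing hypothesis of Theorem \ref{toric} can be removed, and we prove no toric statement outside type $A$.

\subsection{Organization and methods}
Sections \ref{sheaf} and \ref{filter} construct the algebra and prove Theorem \ref{main}. They follow the plan of \cite{M}, including its use of horospherical contraction \cite{Po}, and rely on the theorems of Hong and Kumar \cite{HK}. Section \ref{finite} proves Theorem \ref{fg} by adding marked points until the anticanonical moduli space is Fano. This method is used for split groups in \cite{MY,SZ,ZZ}.

Section \ref{three} writes three-point algebras as Rees algebras of locally nilpotent derivations. It then gives a criterion for such a Rees algebra to have a toric degeneration. The criterion asks for one pluri-anticanonical element of small degree with a prescribed initial monomial, and it does not require a list of generators. It combines two known ideas: an initial monomial can certify a Frobenius splitting \cite{Kn}, and log canonical places give finitely generated degenerations \cite{BLX}. Section \ref{sl} constructs the required elements.

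\subsection{The relationship with earlier work}
For split groups, finite generation was proved in type $A$ by Belkale--Gibney \cite{BG} and Moon--Yoo \cite{MY}. Wilson \cite{W} treated type $C$ without marked points, and Zhang--Zhou \cite{ZZ} treated the classical types. For split $SL_N$, Fei \cite{F} has constructed polytopes that count three-point conformal blocks, by means of theta bases. We need the corresponding toric degeneration. Subsection \ref{split} derives it from our criterion, and we do not claim that case as new.

\subsection{Notation}
We write $\g$ for the Lie algebra of $G$. We write $U$ or $U_K$ for a maximal unipotent subgroup of $G$ or of a reductive group $K$, and $V(\alpha)$ for an irreducible representation. For a locally nilpotent derivation $\partial$ of a domain, we put $\deg_\partial f=\max\{k:\partial^kf\ne0\}$. This degree is additive on products.

\section{The sheaf of twisted conformal blocks}\label{sheaf}

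\subsection{Construction}
We now allow $X$ to be a stable marked $\Xi$-cover in the sense of \cite{HK}. Suppose for the moment that every component of $C$ carries a marked point. Choose a point of $\tilde C$ over $p_i$, and let $\sigma_i$ generate its stabilizer.

The integrable highest weight modules $\HH(\lambda,L)$ of level $L$ for the central extension of $\g((t))^{\sigma_i}$ are indexed by a finite set $\Delta_L(\sigma_i)$ of dominant weights of the semisimple algebra $\g^{\sigma_i}$. The \emph{labels} of $(\lambda,L)$ are its values on the simple affine coroots.

Let $\g[X]$ be the Lie algebra of equivariant rational maps $\tilde C\to\g$ with poles only over $\vec p$. Put
\[
\HH(\vec\lambda,L)=\bigotimes_i\HH(\lambda_i,L),\qquad
\V_X(\vec\lambda,L)=\Hom_{\g[X]}(\HH(\vec\lambda,L),\C).
\]
For a disconnected cover of an irreducible curve, we use one component and its stabilizer. Since $\Xi$ preserves a Borel subalgebra, the following results of \cite{HK} apply.

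\begin{enumerate}
\item (Propagation) After a further point is marked with a weight $\alpha\in\Delta_L$, the space of blocks is $\Hom_{\g[X]}(\HH(\vec\lambda,L)\otimes V(\alpha),\C)$. Here $\g[X]$ acts on $V(\alpha)$ by evaluation.
\item (Factorization) Let $\hat X$ be the normalization of $X$ at a node of $C$. Pairing with the identity tensor of $V(\alpha)\otimes V(\alpha^*)$ gives an isomorphism
\[
\bigoplus_{\alpha\in\Delta_L}\V_{\hat X}(\vec\lambda,\alpha,\alpha^*,L)\cong\V_X(\vec\lambda,L).
\]
\item (Flatness) In a family of stable marked covers, the spaces $\V_X(\vec\lambda,L)$ form a vector bundle of finite rank.
\end{enumerate}

By (1), adding unramified points of weight $0$ changes nothing. This removes the assumption on the components.

\subsection{Multiplication}
There is a unique module map
\[
\HH(\lambda+\mu,L+L')\to\HH(\lambda,L)\otimes\HH(\mu,L')
\]
which preserves highest weight vectors. The duals of these maps carry invariant functionals to invariant functionals. They give a product which is commutative and associative, by uniqueness. It is the multiplication of sections on the affine flag variety, so $\V_X$ is a domain.

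The product is compatible with propagation, and it is defined in families once formal coordinates are chosen at the marked points. By (3), a family of covers therefore gives a flat family of algebras.

\subsection{Moduli of parahoric torsors}
Conjugating the parahoric at a point by an element of the loop group does not change $\M_C(\G)$. So we may take the parahorics to be standard.

Suppose first that they are all Iwahori subgroups. Pull back along the uniformization map from the product of affine flag varieties. This embeds $\Pic(\M_C(\G))$ with finite index in the lattice of all $(\vec\lambda,L)$ \cite{He}. It identifies the sections of a dominant line bundle with the $\g[X]$-invariant sections of its pullback, that is, with $\V_X(\vec\lambda,L)$. This was conjectured by Pappas and Rapoport and proved in \cite{HK,DH2}. Other line bundles have no sections. Pullback is multiplicative, so the Cox ring is a subalgebra of $\V_X$.

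A larger parahoric retains the degrees in which certain labels vanish. In every case $\Cox(\M_C(\G))$ is the sum of the graded pieces of $\V_X$ over a subgroup of degrees.

\section{Filtrations of the algebra}\label{filter}

Let $X$ be nodal, with a marked point on each component, and let $\hat X$ be its full normalization. For each node $e$, let $K_e$ be the simply connected group with Lie algebra $\g^{\sigma_e}$, where $\sigma_e$ generates the stabilizer. Put $K=\prod_eK_e$, with Lie algebra $\mathfrak k$.

Let $\mathfrak a$ be the algebra of equivariant $\g$-valued functions on $\hat X$ with poles only over the original marked points. Evaluation at the two branches of each node maps $\mathfrak a$ onto $\mathfrak k\oplus\mathfrak k$, and $\g[X]$ is the preimage of the diagonal. In particular $\mathfrak a$ acts on
\[
\C[K]=\bigoplus_\alpha V(\alpha)^*\otimes V(\alpha^*)^*.
\]

\begin{lemma}\label{peter}
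Evaluation at $1\in K$ gives an isomorphism of algebras
\[
\bigoplus_{\vec\lambda,L}\Hom_{\mathfrak a}(\HH(\vec\lambda,L),\C[K])\cong\V_X .
\]
The summand of $\C[K]$ indexed by $\alpha$ contributes nothing at level $L$ unless $\alpha_e\in\Delta_L(\sigma_e)$ for all $e$.
\end{lemma}

\begin{proof}
Evaluation at $1$ is multiplicative and is invariant under the diagonal, so we obtain a map of algebras. A $\mathfrak k\oplus\mathfrak k$-stable space of functions which all vanish at $1$ is zero. Hence the map is injective. By propagation and factorization, the summands with all $\alpha_e\in\Delta_L(\sigma_e)$ already map onto $\V_X(\vec\lambda,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pinching the curves of the pants decomposition gives a stable cover $X_0$. It lies in the same connected component of the smooth stack of stable covers as $X$. Join the two covers by a family over a smooth irreducible curve. After a finite base change and shrinking, we may choose formal coordinates, and auxiliary sections of weight $0$ which meet every component. Section \ref{sheaf} then gives $\V_X\Rightarrow\V_{X_0}$.

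Filter $\C[K]$ by the value of $\alpha$ on the sum of the positive coroots. The product of the summands $\alpha$ and $\beta$ is the Cartan product into the summand $\alpha+\beta$, plus terms of smaller value. By Lemma \ref{peter}, we obtain an algebra filtration of $\V_{X_0}$. By propagation, its associated graded algebra is
\[
\bigoplus_{\vec\lambda,\alpha,L}\V_{\hat X_0}(\vec\lambda,\alpha,\alpha^*,L)\subset\bigotimes_v\V_{X_v}.
\]
This is the ring of invariants of $T_\Gamma=\prod_e(T_e\times\C^*)$, where $T_e\subset K_e$ is a maximal torus. The Rees algebra of the filtration gives the second flat family.
\end{proof}

\section{Finite generation}\label{finite}

We prove Theorem \ref{fg}. Passing to a subgroup of degrees is taking invariants of a diagonalizable group. It preserves finite generation, and it preserves rational singularities by Boutot's theorem. So we may assume that $\G$ is Iwahori at every marked point, and that the number $m$ of unramified marked points is large. Write $\M=\M_C(\G)$.

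\subsection{A projective moduli space}
Each simple affine root at a marked point gives a $\mathbb P^1$-fibration of $\M$. The corresponding label of a line bundle is its degree on the fibers. So all labels of $-K_\M$ equal $2$.

Choose a rational point $a_i$ of the open alcove at each $p_i$. By \cite{BS,DH1,PR}, there is a Galois cover $C'\to C$ for which $\M$ is the stack of equivariant $G$-bundles on $C'$ with local types $a_i$. The forgetful map $\varphi:\M\to\M_{C'}(G)$ is affine, because schemes of isomorphisms of $G$-bundles on $C'$ are affine.

The pullback of the positive generator of $\Pic(\M_{C'}(G))$ has label at $\alpha$ proportional to $(\alpha^\vee,\alpha^\vee)\,\alpha(a_i)$. Choose $a_i$ to make these numbers equal. Then the pullback is a positive rational multiple of $-K_\M$.

By uniqueness of the Harder--Narasimhan reduction, the semistable locus of $\M$ is the preimage of the semistable locus of $\M_{C'}(G)$. It has a proper good moduli space $M$ by \cite[Theorem 8.1]{AHH}. The space $M$ is affine over the projective moduli space of $G$-bundles on $C'$, hence finite over it. So $M$ is projective, and a multiple of $-K_\M$ descends to an ample line bundle on $M$.

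\subsection{Codimension estimates}
The tangent space of $\M$ at $E$ is $H^1(C,\ad E)$. Suppose that $E$ is not stable. Then it has a weighted parabolic reduction $E_P$ for which the graded pieces $\g_j$ of $\ad E$ satisfy
\[
\sum_jj\,\chi(\g_j)\ge0 .
\]
Here $\ad E_P$ corresponds to $j\geq 0$.

For $j\ne0$, the Killing pairing between $\g_j$ and $\g_{-j}$ is generically perfect. It vanishes at the $m$ unramified marked points, because a Borel subalgebra contains no pair of opposite roots. Hence $\chi(\g_j)+\chi(\g_{-j})\le(2-m)\rk\g_j$. Combining the two inequalities,
\[
\sum_{k\ge1}\ \sum_{j\ge k}\chi(\g_{-j})=\sum_{j>0}j\,\chi(\g_{-j})\le\frac{2-m}{2}\sum_{j>0}j\rk\g_j .
\]
So some quotient of $\ad E/\ad E_P$ has Euler characteristic at most $(2-m)/2$. It follows that $h^1(\ad E/\ad E_P)\ge(m-2)/2$. This number is the corank of the differential of the map from $P$-torsors to $\M$. So the non-stable locus has codimension at least $(m-2)/2$.

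Now suppose that $E$ is stable and has a non-central automorphism. That automorphism has finite order, and splits $\ad E$ into a fixed part and a nonzero moving part $\mathfrak m$. The Killing form on $\mathfrak m$ vanishes at the same $m$ points, so $h^1(\mathfrak m)\ge(m-2)/2$. The automorphism extends only along fixed tangent directions. So this locus satisfies the same bound.

\subsection{Conclusion}
Outside a closed set of codimension at least $2$, the stack $\M$ is a gerbe, banded by a finite central group, over a smooth open set $M^\circ\subset M$. The complement of $M^\circ$ also has codimension at least $2$, since the preimage of a divisor contains a divisor.

Thus $-K_M$ is $\mathbb Q$-Cartier and ample. A line bundle on the gerbe with a nonzero section descends to $M^\circ$, so $\Cox(\M)=\Cox(M)$. Reductive quotients of smooth varieties are of klt type \cite{BGLM}, so $M$ is a klt Fano variety. Its Cox ring is finitely generated \cite{BCHM} and has log terminal, hence rational, singularities \cite{GOST}.

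For smooth $X$, the domain $\V_X$ has a finitely generated Veronese subring of finite index. Each of the finitely many cosets of degrees gives a module over this subring. That module embeds in the subring by multiplication with a suitable homogeneous element. So $\V_X$ is finitely generated.

For nodal $X$, the filtration of Section \ref{filter} has a finitely generated associated graded algebra. Hence $\V_X$ is finitely generated. \qed

\section{The case $0,3$}\label{three}

\subsection{Three-point algebras as Rees algebras}
Let $\V_\sigma$ be the algebra of $\mathbb P^1$ with monodromies $\sigma,\sigma^{-1},1$ at $0,\infty,1$. Let $e_i,f_i\in\g$, for $0\le i\le r$, be the values at $t=1$ of the Chevalley generators of $\g[t,t^{-1}]^\sigma$. They act as locally nilpotent derivations of $\C[G/U]=\bigoplus_\nu V(\nu)^*$. For $\sigma=1$, the graded pieces in the next statement are described in \cite{FF}.

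\begin{proposition}\label{rees}
There is an isomorphism of algebras
\[
\V_\sigma\cong\bigoplus_{l\in\Z_{\geq 0}^{r+1}}\{h\in\C[G/U]:\deg_{e_i}h\le l_i\text{ for all }i\}\,x^l .
\]
Here the $l_i$ are the labels at $\infty$.
\end{proposition}

\begin{proof}
Let $k_i$ be the labels at $0$. For the loop algebra, the module at $0$ has a highest weight vector $v$, and the module at $\infty$ has a lowest weight vector $v'$. By propagation, a block is a module map from their tensor product to $V(\nu)^*$.

For Verma modules, such a map is the same as the image $h$ of $v\otimes v'$. This image can be any vector whose weight has labels $k_i-l_i$. The map descends to the integrable quotients exactly when
\[
f_i^{k_i+1}h=e_i^{l_i+1}h=0\quad\text{for all }i.
\]
By $\mathfrak{sl}_2$-theory,
\begin{equation}\label{ef}
\deg_{f_i}h-\deg_{e_i}h=k_i-l_i .
\end{equation}
So the two conditions are equivalent, and they force $k_i\ge0$. Evaluation at $v\otimes v'$ is multiplicative.

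It remains to see that such a map vanishes when $\nu\notin\Delta_L$. Twisting it by the diagram automorphism $-w_0$, which commutes with $\sigma$, gives a map for $\nu^*$. Glue the two lines at $1$. By Lemma \ref{peter}, the tensor product of the two maps is zero.
\end{proof}

The element $f_0$ commutes with $e_1,\dots,e_r$. Let $A$ be the algebra defined by the conditions for $i\ge1$ alone. By \eqref{ef}, after regrading, $\V_\sigma$ is
\[
R(A,\partial)=\bigoplus_{k\ge0}\{h\in A:\deg_\partial h\le k\}\,x^k,\qquad\partial=f_0 .
\]
The subalgebra on which $l_1=\dots=l_r=0$ has the same form, with $A$ the common kernel of $e_1,\dots,e_r$. Any node of the diagram may be taken as the node $0$.

\subsection{A criterion for toric degeneration}
By a \emph{cone} we mean a finitely generated Gorenstein domain $A$ with rational singularities, graded by a lattice, with pointed weight cone and $A_0=\C$. Its canonical module has a homogeneous generator $\Omega$.

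Let $w$ be a homogeneous $\Z$-valued divisorial valuation. Write
\[
\Omega=h\dlog u_1\wedge\dots\wedge\dlog u_d,
\]
where the initial forms $\ini u_j$ are algebraically independent. Then $w(\Omega):=w(h)$ is the log discrepancy of $w$ with respect to $\Omega$. We put $\ini\Omega=\ini h\,\bigwedge_j\dlog\ini u_j$.

The extended Rees algebra $\mathcal R_w=\bigoplus_kA_{w\ge k}\,t^{-k}$ has fiber $\gr_wA$ at $t=0$. The form $\ini\Omega$ is the residue there of $t^{-w(\Omega)}\Omega\wedge\dlog t$.

\begin{lemma}\label{mmp}
Let $D\in A$ have degree $m\deg\Omega$. Suppose that $(\Spec A,\frac1m\operatorname{div}D)$ is log canonical and that $a=w(\Omega)-w(D)/m<1$. Then $\mathcal R_w$ is finitely generated and Gorenstein, with rational singularities. Its canonical module is generated by $t^{-w(\Omega)}\Omega\wedge dt$.
\end{lemma}

\begin{proof}
Adding a linear function of the degree to $w$ changes neither $a$ nor the isomorphism class of $\mathcal R_w$. So we may assume that $w$ is centered at the vertex. Extend $w$ to $A[t]$ by $\tilde w(\sum h_it^i)=\min(w(h_i)+i)$.

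The pair $(\Spec A[t],\frac1m\operatorname{div}D+\operatorname{div}t)$ is log canonical, and $\tilde w$ has log discrepancy $a$ for it. Shrinking the boundary slightly gives a klt pair for which this discrepancy is still less than $1$. By \cite[Corollaries 1.4.3 and 1.1.2]{BCHM}, the valuation ideals $\mathfrak b_k$ of $\tilde w$ form a finitely generated algebra. Hence the normal ring $\mathcal R_w=\sum_k\mathfrak b_kt^{-k}$ is finitely generated.

The stated form has no zero or pole in codimension one. Let $F$ be a divisor over $\Spec\mathcal R_w$. Its log discrepancy exceeds its log discrepancy for the pair above by
\[
(1-a)\ord_Ft+\tfrac1m\ord_F(Dt^{-w(D)}).
\]
This is positive when $F$ is centered in $t=0$. Away from $t=0$ the ring is $A[t^{\pm1}]$. So $\mathcal R_w$ is klt with trivial canonical module, which proves the lemma.
\end{proof}

For a lattice $\Lambda$, let $\chi^u\in\C[\Lambda]$ denote the monomials, and let $\omega_\Lambda$ be an invariant volume form on the torus. We ignore nonzero scalar factors.

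\begin{proposition}\label{criterion}
Let $A$ be a cone, and let $\partial\neq0$ be a homogeneous locally nilpotent derivation of $A$. Suppose that $\gr_wA$ is a subalgebra of $\C[\Lambda]$ with the same fraction field, and that its gradings are given by linear maps on $\Lambda$. Suppose also that $\ini\Omega=\chi^\gamma\omega_\Lambda$, and that the following hold.
\begin{enumerate}
\item There is a homogeneous $D\in A$ with $\ini D=\chi^{m\gamma}$ and $\deg_\partial D<2m$.
\item The ring $(\gr_wA)[\chi^{-m\gamma}]$ is integral over the span of the monomials that it contains.
\end{enumerate}
Then $R(A,\partial)$ has a toric degeneration. It is normal if the ring in (2) is $\C[\Lambda]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the pair $(\Spec A,\frac1m\operatorname{div}D)$ is log canonical.}
Reduce modulo a large prime $p\equiv1\pmod m$. The regular form $D^{(p-1)/m}\Omega$ has initial form $\chi^{p\gamma}\omega_\Lambda$. Expanding in a local equation of the divisor of $w$, we see that its image under the Cartier operator has initial form $\chi^\gamma\omega_\Lambda$.

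That image is therefore a nonzero regular form with the same degree as $\Omega$. So it is a nonzero constant multiple of $\Omega$. Thus the pair is $F$-pure for these primes, and it is log canonical by \cite{HW}.

\emph{Step 2: $R=R(A,\partial)$ is a cone.}
After inverting one $\partial$-invariant, $A$ is a polynomial ring in one variable $s$ over the invariants. The form $\Omega$ is invariant, so $\Omega=\Omega'\wedge ds$ with $\Omega'$ a form on the quotient.

The valuation $-\deg_\partial$ therefore takes the value $-1$ on $\Omega$. For this valuation, $a=-1+\deg_\partial(D)/m<1$. By Lemma \ref{mmp}, $R$ is a cone with canonical form $\Omega_R=x^2\,\Omega\wedge\dlog x$.

\emph{Step 3: degenerating $R$.}
Extend $w$ to $R$ by $w(\sum h_kx^k)=\min w(h_k)$. Put $D_R=Dx^{2m}$ and $y=\chi^\gamma x^2$. Then
\[
\ini D_R=y^m,\qquad\ini\Omega_R=y\,\omega_{\Lambda\oplus\Z}.
\]
Step 1 applies to $R$ and $D_R$, and then Lemma \ref{mmp} applies with $a=0$. So $B=\gr_wR$ is a finitely generated Gorenstein domain, with canonical generator $\ini\Omega_R$. Since $x$ divides $D_R$ in $R$,
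\[
B':=B[y^{-m}]=(\gr_wA)[\chi^{-m\gamma}][x^{\pm1}].
\]

Let $E$ be a component of $\{y=0\}$ on the normalization of $\Spec B$. Let $c\ge0$ be the order of the conductor along $E$. Let $b$ be the log discrepancy of $E$ with respect to $\omega_{\Lambda\oplus\Z}$. Then $b$ is a nonnegative integer, and it is zero only when $\ord_E$ is a monomial valuation.

Computing the log discrepancy of $E$ with respect to $\ini\Omega_R$ in two ways gives
\[
1-c=b+\ord_Ey .
\]
As $\ord_Ey\ge1$, we obtain $b=c=0$. So $\ord_E$ is monomial, and $B$ is normal at the generic point of $E$. Because $B$ is Cohen--Macaulay,
\[
B=\{h\in B':\ord_Eh\ge0\text{ for all }E\}.
\]

If $B'$ is the Laurent polynomial ring, then $B$ is a normal affine semigroup algebra. In general, (2) shows that the normalization of $B$ is spanned by monomials, each of which has a power in $B$. The initial algebra of $B$ for a monomial order then lies between an affine semigroup algebra and a finite extension of it. So it is an affine semigroup algebra, and $B$ degenerates to it.
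\end{proof}

\section{The case $\g=\mathfrak{sl}_N$}\label{sl}

Let $I_k$ consist of the first $k$ terms of the sequence $1,N,2,N-1,3,\dots$. Let $B_d$ be the complement of $I_{N-d}$, which is an interval with $d$ elements.

We use Gelfand--Tsetlin bases for the chains $GL(\C^{B_d})$ and $SO(\C^{B_d})$. A basis vector of $\C[SL_N/U]$ or $\C[SO_N/U]$ is indexed by an interlacing pattern $(\tau_{d,i})$. Row $d$ of the pattern is the highest weight for the group of $B_d$.

Fix integers $c_1>\dots>c_N>0$. In the orthogonal case, give each basis vector the value $w=-\sum_{d,i}c_i\tau_{d,i}$. In the linear case, use $w=-\sum_{d,i}(d+1-2i)\tau_{d,i}$. This is iterated horospherical contraction. So $w$ is a divisorial valuation, and its graded algebra is the normal semigroup algebra of patterns.

The initial form of the invariant volume form generates the canonical module of that algebra. Its exponent is therefore the pattern in which every interlacing inequality holds with difference $1$. Row $d$ of this pattern is $2\rho$, namely
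\[
(d-1,d-3,\dots,1-d)\ \text{ for }GL_d,\qquad(d-2,d-4,\dots)\ \text{ for }SO_d .
\]
We call it the \emph{canonical pattern}. For $SL_N$, patterns are taken modulo constants. We write $\varpi_u=(1^u,0,\dots,0)$, with $\varpi_u=0$ for $u\le0$.

\subsection{Trivial monodromy}\label{split}

\begin{proposition}\label{A}
The algebra $\V_1$ has a normal toric degeneration.
\end{proposition}

\begin{proof}
Here $e_i=E_{i,i+1}$ for $i\geq 1$, and $\partial=E_{1N}$. By the Parthasarathy--Ranga Rao--Varadarajan description of tensor invariants, $A\cong(\C[G/U]^{\otimes3})^G$. This ring is factorial and has rational singularities, so it is a cone.

The local computation in Step 2 above shows that its canonical form is $\Omega_{G/U}\wedge\bigwedge_ix_i^2\dlog x_i$. Extend $w$ by $w(x_i)=0$. Then $\gamma$ is the canonical pattern together with the exponent $2$ on each $x_i$.

The Pl\"ucker coordinate $p_I$ is a basis vector, with row $d$ equal to $\varpi_{|I\cap B_d|}$. Consider
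\[
Z=\prod_{k=1}^{N-1}p_{I_k}\,p_{I_k^c},\qquad Z'=\prod_{k=1}^{N-1}p_{[1,k]}\,p_{[k+1,N]} .
\]
In each product, the pairs of complementary sets cut $B_d$ into parts of sizes $(u,d-u)$ once for each $0<u<d$. The other $N-d$ pairs do not cut $B_d$. So both products have the canonical pattern as initial exponent.

The degree of $p_Ip_{I^c}$ for $E_{ab}$ is $1$ if $I$ separates $a$ from $b$, and $0$ otherwise. Hence
\[
\deg_{e_i}Z\le2,\qquad\deg_\partial Z=1,\qquad\deg_{e_i}Z'=1 .
\]
So $D=Z\prod_ix_i^2$ satisfies hypothesis (1) of Proposition \ref{criterion} with $m=1$.

The element $Z'\prod_ix_i^2$ has the same initial form as $D$, and it is divisible in $A$ by every $x_i$. Inverting $\chi^\gamma$ therefore inverts the $x_i$. The canonical pattern is interior to the cone of patterns, so the ring in (2) is the full Laurent polynomial ring.
\end{proof}

\subsection{A pair containing an orthogonal point}
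Now let $\sigma\ne1$, and put the orthogonal point at $\infty$. The generators of $A_{N-1}^{(2)}$ can be numbered so that $e_1,\dots,e_r$ are simple root vectors of $K=SO(V)$, where $V=\C^N$. Then $\partial=f_0$ is the highest weight vector among the self-adjoint operators:
\[
v\mapsto(v,\epsilon_1)\,\epsilon_1 .
\]
Here $E_t=\epsilon_1\wedge\dots\wedge\epsilon_t$ denotes the isotropic flag fixed by $U_K$. The algebra of the pair is $R(A,\partial)$, where $A=\C[SL_N/U]^{U_K}$. The ring $A$ is factorial and has rational singularities \cite{Po}, so it is a cone.

\begin{proposition}\label{O}
The algebra $R(A,\partial)$ has a toric degeneration.
\end{proposition}

\begin{proof}
\emph{Coordinates.}
A point of $SL_N/U$ is a flag of decomposable tensors $F_c\in\Lambda^cV$, with $F_N$ the volume element. Put $q_c=(F_c,F_c)\in A$ for $0<c<N$. Where all $q_c\ne0$, we can write
\[
F_c=\xi_c\,v_1\wedge\dots\wedge v_c ,
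\]
with $(v_i)$ an oriented orthonormal frame, $\xi_c^2=q_c$ and $\xi_N=1$. The frame is unique up to the group $\Sigma$ of even sign changes. Expressing the $E_t$ in this frame gives
\[
A[q_1^{-1},\dots,q_{N-1}^{-1}]=\big(\C[SO_N/U][\xi_1^{\pm1},\dots,\xi_{N-1}^{\pm1}]\big)^\Sigma .
\]

The canonical form of $A$ is the invariant form of $SL_N/U$ divided by the Haar form of $U_K$. To see this, it suffices to note that $U_K$ acts freely in codimension one. This is clear where all $q_c\neq 0$. A general flag with $q_c=0$ has a $K$-stabilizer whose identity component is a torus, so it holds there too. By the Jacobian formula for the Iwasawa decomposition,
\[
\Omega=\Omega_{SO_N/U}\wedge\bigwedge_c\xi_c^2\dlog\xi_c .
\]

Extend $w$ by $w(\xi_c)=0$, and restrict it to $A$. An element of $\Sigma$ takes basis vectors to multiples of basis vectors. It changes a pattern only by the signs of the last entries $s_d$ of the even rows $d<N$.

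The stabilizer of $w$ consists of the elements that change no such sign, and these act on monomials by characters. So $\gr_wA$ has fraction field $\C(\Lambda)$, where $\Lambda$ is the lattice of monomials invariant under the stabilizer. The exponent $\gamma$ is the canonical pattern together with the exponent $2$ on each $\xi_c$. Row $d$ of the canonical pattern is
\begin{equation}\label{row}
\sum_{u=1}^{\lfloor(d-1)/2\rfloor}\varpi_u+\sum_{u=1}^{\lfloor(d-2)/2\rfloor}\varpi_u .
\end{equation}

\emph{Hypothesis (1).}
Let $*$ be the Hodge star, and put
\[
J_k=F_{\lceil k/2\rceil}\wedge *F_{N-\lfloor k/2\rfloor}
=\pm\,\xi_{\lceil k/2\rceil}\,\xi_{N-\lfloor k/2\rfloor}\bigwedge_{i\in I_k}v_i .
\]
Define elements of $A$ by
\begin{align*}
P_t&=(E_t,J_t), && 1\le t<N/2,\\
Q_t&=(E_t\wedge J_{N-t-1},\,E_t\wedge J_{N-t-1}), && 1\le t\le N/2-1 .
\end{align*}
The flow of $\partial$ moves the vectors of $F_c$, and those of $F_c^\perp$, by multiples of $\epsilon_1$. Since $\epsilon_1$ lies in $E_t$ and is orthogonal to $E_t$, we have $\partial P_t=\partial Q_t=0$. The flow changes Gram matrices by a term of rank one, linear in time. So $\deg_\partial q_c\le1$.

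Up to its $\xi$-factor, $P_t$ is the minor of $E_t$ on $I_t$. Its row $d$ is $\varpi_{t-N+d}$.

Up to its $\xi$-factor, $Q_t$ is the Gram determinant of the projection of $E_t$ to the coordinates $B_{t+1}$. We claim that its initial pattern has rows
\[
2\varpi_{\min(t,\,d-t-1)} .
\]
The function $Q_t$ is quadratic in $E_t$. So every pattern occurring in it has rows bounded entrywise, in absolute value, by $2\varpi_t$. It is also invariant under $SO(\C^{B_{t+1}})$. So, by interlacing, row $d$ has at most $\max(0,d-t-1)$ nonzero entries. The claimed pattern therefore dominates every other pattern that occurs.

To see that it occurs, note that $Q_t$ depends only on the projection of $E_t$ to $B_{2t+1}$. On isotropic $t$-planes of that space, $Q_t$ agrees up to sign with the square of the minor on $B_{2t+1}\setminus B_{t+1}$. So the two functions have the same component of weight $2\varpi_t$ in row $2t+1$. The initial pattern of that square is the claimed one, and the claim follows.

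Adding the rows of the $P_t$ and half the rows of the $Q_t$ gives \eqref{row}. The elements $J_k$ that appear are those with $1\le k\le N-2$, once each. The product of their $\xi$-factors has degree $2N-5$ and divides $\prod_c\xi_c^2$. The quotient is a product $\xi_a\xi_b\xi_c$ of three factors. Hence
\[
D=q_aq_bq_c\prod_tP_t^2\prod_tQ_t
\]
satisfies $\ini D=\chi^{2\gamma}$ and $\deg_\partial D\le3<4$.

\emph{Hypothesis (2).}
Consider
\[
\prod_{t<N/2}(E_t,F_t)\prod_{t\le N/2-1}(E_t,*F_{N-t}) .
\]
Its factors are minors on initial and final intervals. Put $k=N-d$. In row $d$, the two products contribute the $\varpi_u$ with
\[
u\le\lceil N/2\rceil-1-\lceil k/2\rceil
\qquad\text{and}\qquad
u\le\lfloor N/2\rfloor-1-\lfloor k/2\rfloor
\]
respectively. These two bounds have sum $d-2$ and differ by at most $1$. So we obtain \eqref{row} again.

Each $\xi_c$ occurs in this product at most once. Its square, times a product involving every $q_c$, therefore has initial form $\chi^{2\gamma}$. So inverting $\chi^{2\gamma}$ inverts all the $q_c$.

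Fix an even $d<N$. Change the signs of the two frame vectors indexed by $B_{d+1}\setminus B_{d-1}$. This element of $\Sigma$ changes the sign of $s_d$ and no other entry. So every monomial in the initial form of a $\Sigma$-invariant has $s_d\ge0$.

Conversely, let $\phi$ be a basis vector with all $s_d\ge0$. Then $\sum_{z\in\Sigma}z(\phi^2)$ is invariant and has initial form $(\ini\phi)^2$. The canonical pattern interlaces strictly. Hence the ring in (2) lies in the span of the monomials with all $s_d\ge0$, and it contains a power of each of them. Proposition \ref{criterion} now applies.
\end{proof}

\subsection{Pairs of equal type}

\begin{lemma}\label{equal}
If both branch points are orthogonal, or both are symplectic, then the corresponding subalgebra of $\V_\sigma$ is a normal affine semigroup algebra.
\end{lemma}

\begin{proof}
In the orthogonal case, the elements $h$ of Proposition \ref{rees} are $SO_N$-invariant. These invariants form the polynomial ring on the $q_c$.

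In the symplectic case, the two vertices are equal or are the two ends of the fork. So $h$ is a highest weight vector for $Sp_N$ of weight $k\varpi_1$, for some $k\geq 0$. By Littlewood's bound, the number of such vectors in $V(\nu)$ is at most the number of ways to remove a horizontal strip from $\nu$ and leave only even columns. There is exactly one way. Each fundamental representation contains such a vector. So these vectors also span a polynomial ring on $N-1$ generators.

In both cases each homogeneous $h$ is a monomial in the generators. Since $\deg_\partial$ is additive, the Rees algebra is a polynomial ring. The required subalgebra is its part with degrees in a subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{toric}}
Add marked points of weight $0$ if necessary. Enclose the pairs of branch points in disjoint discs which contain no other marked points. The monodromy around each disc is trivial. So the cover outside the discs is given by a class in $H^1(C,\Z/2)$.

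The mapping class group acts transitively on the nonzero classes. We can therefore choose $g=\operatorname{genus}(C)$ disjoint curves on which the class vanishes, and which cut $C$ into a connected surface of genus $0$. Complete these curves and the boundaries of the discs to a pants decomposition.

Every $X_v$ is now a trivial cover, or the cover belonging to one of the pairs. Apply Theorem \ref{main}. Then apply Proposition \ref{A}, Proposition \ref{O} or Lemma \ref{equal} to each factor. These degenerations preserve all weights and levels.

The result is the part of an affine semigroup algebra with degrees in a subgroup. It is an affine semigroup algebra, and it is normal when all the factors are. \qed

\subsection{Normality cannot be required}\label{sharp}
Take $N=3$ in Proposition \ref{O}. The elements
\[
a=(E_1,F_1),\qquad b=(E_1,*F_2),\qquad c=*(E_1\wedge J_2)
\]
are killed by $\partial$. So $R=R(A,\partial)$ contains $a$, $b$, $c$, and also $y_0=x$, $y_1=q_1x$, $y_2=q_2x$.

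The products $c^2y_0$, $b^2y_1$ and $a^2y_2$ have the same degree. The graded piece of that degree has dimension at most $2$. Indeed, $2$ is the multiplicity of the five-dimensional representation of $SO_3$ in the $27$-dimensional representation of $SL_3$.

Suppose that a normal affine semigroup algebra had the multigraded Hilbert function of $R$. Choose monomials in the degrees of these six elements. Two of the three products must then coincide. So some $y_iy_j$ with $i\ne j$ is the square of a Laurent monomial, and by normality that monomial lies in the algebra.

Its degree would require a nonzero $SO_3$-invariant in $V$, $V^*$ or $\mathfrak{sl}_3$. There is none, so $R$ has no normal toric degeneration preserving the multigrading.

\end{document}
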